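\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the Dirac approximation for fNLS]
{A short proof of the Dirac approximation for the fractional nonlinear
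Schr\"odinger equation with a honeycomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q41, 35Q55, 35C20, 35R11}
\keywords{Fractional Schr\"odinger equation, Dirac point, Wave packet, Two-scale expansion}

\begin{abstract}
Xie and Zhu proved that, for the fractional nonlinear Schr\"odinger equation
with a modulated honeycomb potential, wave packets concentrated at a Dirac point
follow a nonlinear Dirac equation. The error is $O(\eps)$ at leading order and
$O(\eps^2)$ once a first correction is included. We give a short, self-contained
proof of both estimates. The nonlocality is handled by one scalar inequality for
the symbol $|\xi|^\sigma$, and one contraction yields existence, uniqueness and
both error bounds. The proof uses neither a Bloch decomposition nor decay
estimates for the envelopes, and it applies to every $0<\sigma\le2$.
\end{abstract}

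\maketitle

\section{Introduction}

We consider the fractional nonlinear Schr\"odinger equation (fNLS)
\begin{equation}\label{fnls}
\ii\eps\partial_t\psi=(-\eps^2\Delta_x)^{\frac\sigma2}\psi+V\Big(\frac x\eps\Big)\psi
+\eps\kappa(x)W\Big(\frac x\eps\Big)\psi+\eps\mu|\psi|^2\psi,
\qquad t\ge0,\ x\in\R^2,
\end{equation}
with $0<\sigma\le2$, $\mu=\pm1$ and $0<\eps\le1$. Here $V$ is a honeycomb
potential, $W$ is smooth, real, odd and periodic for the same lattice, and the real
modulation $\kappa$ is smooth and bounded together with its derivatives.

Let $\Phi_1,\Phi_2$ be the Bloch modes at a Dirac point of energy $E_D$. For
$1<\sigma\le2$, the main results of Xie and Zhu \cite[Theorems 4.3 and 4.7]{XZ}
justify the approximation
\begin{equation}\label{approx}
\psi(t,x)\approx e^{-\ii E_Dt/\eps}
\Big(\alpha_1(t,x)\Phi_1\Big(\frac x\eps\Big)+\alpha_2(t,x)\Phi_2\Big(\frac x\eps\Big)\Big)
\end{equation}
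and its first correction in a scaled Sobolev norm. The envelope
$\alpha=(\alpha_1,\alpha_2)$ solves
\begin{equation}\label{dirac}
\left\{\begin{aligned}
\partial_t\alpha_1+v_F(\partial_{x_1}+\ii\partial_{x_2})\alpha_2+\ii\vartheta\kappa\alpha_1
+\ii\mu(b_1|\alpha_1|^2+b_2|\alpha_2|^2)\alpha_1&=0,\\
\partial_t\alpha_2+v_F(\partial_{x_1}-\ii\partial_{x_2})\alpha_1-\ii\vartheta\kappa\alpha_2
+\ii\mu(b_2|\alpha_1|^2+b_1|\alpha_2|^2)\alpha_2&=0,
\end{aligned}\right.
\end{equation}
with real constants $v_F,\vartheta,b_1,b_2$. Their proof adapts the method of
Fefferman and Weinstein \cite{FW14}. The residual is expanded in Bloch modes and
split into five spectral regions. These are estimated by means of Poisson
summation, an expansion of the eigenfunctions near the cone, and $L^1$ bounds on
derivatives of the envelopes.

We reprove the two results, as Theorems \ref{thm:leading} and \ref{thm:main},
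without any of these tools. The argument has three steps.
\begin{enumerate}
\item The frequencies of a Bloch mode at a Dirac point avoid the origin. Around
each of them, Taylor's bound for $|\xi|^\sigma$ holds for \emph{all} increments,
by homogeneity (Lemma \ref{lem:taylor}). So the fractional Laplacian can be
treated as a second order differential operator in the slow variable, with no
frequency cutoff.
\item The part of the residual that requires the spectral analysis in \cite{XZ}
is cancelled by one more corrector, whose size is within the claimed error.
\item In the fast variable, the error solves a semilinear equation in the ordinary
space $H^s(\R^2)$, with constants independent of $\eps$. One contraction solves
it on the whole time interval.
\end{enumerate}

The correctors in the second step are classical. They go back to Bensoussan,
Lions and Papanicolaou \cite{BLP}, and were used for nonlinear Bloch waves in
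\cite{CMS,GMS}. The closest earlier work is that of Arbunich and Sparber
\cite{AS}, who treat $\sigma=2$, $\kappa=0$; in that case our correctors are theirs.
Danesi \cite{Da} has recently treated the one-dimensional analogue. In this line
of work, stability is obtained by combining a local existence theorem, a scaled
Gagliardo--Nirenberg inequality, a Moser-type lemma and a continuation argument.
The third step replaces that chain by the algebra property of $H^s$ and
Bielecki's exponentially weighted norm \cite{Bi}. Taylor expansions of the
fractional symbol away from the origin appear in \cite{HS,XZ,KT}. The symmetry
computations of Section \ref{sec:linear} are those of \cite{FW12,AS,XZ}, and we
repeat them to keep the paper self-contained. What is new here is the proof
obtained by combining these elementary ingredients, and with it the range
$0<\sigma\le1$.

Section \ref{sec:prelim} fixes the setting, and Section \ref{sec:linear} computes
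the coefficients of \eqref{dirac}. Section \ref{sec:dyn} states the theorems and
builds the approximate solution. Section \ref{sec:error} estimates the error.

\section{Preliminaries}\label{sec:prelim}

\subsection{The fractional Schr\"odinger operator}

Let $\Lambda=\Z v_1\oplus\Z v_2$, where $v_{1,2}=(\sqrt3/2,\pm1/2)$, and let
$\Omega$ be a period cell. Let $\Lambda^*=\Z k_1\oplus\Z k_2$ be the dual lattice,
with $k_j\cdot v_l=2\pi\delta_{jl}$. Put
\[
K=\tfrac13(k_1-k_2),\qquad \Gamma=K+\Lambda^*,\qquad\text{so that}\quad
\min_{k\in\Gamma}|k|>0 .
\]
The space $L^2_K$ consists of the locally square integrable functions with
$\Phi(y+v)=e^{\ii K\cdot v}\Phi(y)$ for $v\in\Lambda$, that is, of the series
$\sum_{k\in\Gamma}\hat\Phi(k)e^{\ii k\cdot y}$ with square summable coefficients.
Its inner product is $\ip\Phi\Psi=\int_\Omega\overline\Phi\Psi$, and $C^\infty_K$
denotes its smooth elements. Write $D=-\ii\nabla$ and $m(\xi)=|\xi|^\sigma$. For
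smooth, real, $\Lambda$-periodic $V$, the operator
\[
\cH=m(D)+V(y)
\]
is self-adjoint on $L^2(\R^2)$ and on $L^2_K$. In each case its domain is the
corresponding Sobolev space $H^\sigma$. On $L^2_K$ it has compact resolvent.

We use two textbook facts about $H^r=H^r(\R^2)$. An operator bounded on $L^2$ and
on $H^r$ is bounded on $H^s$ for $0\le s\le r$, with a bound depending only on
those two norms and on $r,s$ \cite[Chapters 4 and 6]{BL}. For $r>1$ one has
$H^r\subset L^\infty$ and
\begin{equation}\label{product}
\|fg\|_{H^r}\le C_r\big(\|f\|_{L^\infty}\|g\|_{H^r}+\|f\|_{H^r}\|g\|_{L^\infty}\big),
\end{equation}
so $H^r$ is an algebra \cite[Appendix A]{Ta}.

\begin{lemma}\label{lem:group}
\emph{(i)} In either setting, if $f\in H^\sigma$ and $(\cH-E)f\in H^r$ for some
$E\in\R$ and $r\ge0$, then $f\in H^{r+\sigma}$.

\emph{(ii)} For every $s\ge0$, the group $e^{-\ii t\cH}$ is strongly continuous on
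$H^s(\R^2)$, and bounded there uniformly in $t\in\R$.
\end{lemma}

\begin{proof}
If $f\in H^\rho$ with $\rho\le r$, then $m(D)f=(\cH-E)f+(E-V)f\in H^\rho$, so
$f\in H^{\rho+\sigma}$. Iterating gives (i). By (i) and induction, $\cH^n$ has
domain $H^{n\sigma}$. By the open mapping theorem, its graph norm is equivalent to
the $H^{n\sigma}$ norm. The group is isometric and strongly continuous both for
this graph norm and on $L^2$. Take $n\sigma\ge s$. Interpolation gives the uniform
bound on $H^s$, and density gives the continuity.
\end{proof}

For $\sigma=2$, part (ii) corresponds to \cite[Lemma 4.3]{GMS}. The next lemma is
all that we need to control the nonlocality.

\begin{lemma}\label{lem:taylor}
For $N=1,2$, let
$\rho_N(k,\eta)=m(k+\eta)-\sum_{|\gamma|\le N}\partial^\gamma m(k)\,\eta^\gamma/\gamma!$.
Then
\[
|\rho_N(k,\eta)|\le C|\eta|^{N+1}\qquad\text{for all }k\in\Gamma,\ \eta\in\R^2 .
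\]
\end{lemma}

\begin{proof}
Suppose first that $k$ is a unit vector. For $|\eta|\le\frac12$ the bound is
Taylor's theorem. For $|\eta|\ge\frac12$ each term of $\rho_N$ is
$O(|\eta|^{N+1})$, since $\sigma\le N+1$. By homogeneity,
$|\rho_N(k,\eta)|\le C|k|^{\sigma-N-1}|\eta|^{N+1}$ for every $k\ne0$. Finally,
$|k|$ is bounded below on $\Gamma$.
\end{proof}

\subsection{Honeycomb symmetry}

Let $R$ be the clockwise rotation by $2\pi/3$, let $\cR f(y)=f(R^*y)$, and let
$\tau=e^{2\pi\ii/3}$. Since $R\Gamma=\Gamma$, the operator $\cR$ is unitary on
$L^2_K$. A \emph{honeycomb potential} is a smooth, real, even, $\Lambda$-periodic
function $V$ with $\cR V=V$. Throughout the paper we assume the following, which
is part of the Dirac point hypothesis in \cite[Theorem 3.1]{XZ}.
\begin{enumerate}
\item[(D)] $V$ is a honeycomb potential, and $E_D$ is an eigenvalue of $\cH$ on
$L^2_K$ of multiplicity exactly two, with a normalized eigenfunction $\Phi_1$
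such that $\cR\Phi_1=\tau\Phi_1$.
\end{enumerate}
Then $\Phi_2(y)=\overline{\Phi_1(-y)}$ is also an eigenfunction, and
$\cR\Phi_2=\bar\tau\Phi_2$. Hence $\Phi_1,\Phi_2$ is an orthonormal basis of the
eigenspace. Let $P$ be the orthogonal projection onto this space, and let
$L=\cH-E_D$ on $L^2_K$. We write $L^{-1}$ for the bounded operator that inverts $L$
on the range of $1-P$ and vanishes on the range of $P$. Thus
\begin{equation}\label{inverse}
LL^{-1}=1-P .
\end{equation}
By Lemma \ref{lem:group}(i), $\Phi_1$ and $\Phi_2$ are smooth, and $L^{-1}$
preserves $C^\infty_K$.

\section{Linear Spectrum---Structure at the Dirac Point}\label{sec:linear}

Let $G=(\nabla m)(D)$. This is a symmetric, vector-valued Fourier multiplier on
$C^\infty_K$.

\begin{lemma}\label{lem:coeff}
For a suitable choice of the phase of $\Phi_1$, there are real constants $v_F\ge0$,
$\vartheta$, $b_1$, $b_2$ such that, for all $q\in\R^2$,
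\begin{equation}\label{matrices}
\big(\ip{\Phi_j}{q\cdot G\,\Phi_l}\big)_{j,l}
=v_F\begin{pmatrix}0&q_1+\ii q_2\\ q_1-\ii q_2&0\end{pmatrix},\qquad
\big(\ip{\Phi_j}{W\Phi_l}\big)_{j,l}=\vartheta\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
Moreover, for $u=a_1\Phi_1+a_2\Phi_2$ and $\{j,l\}=\{1,2\}$,
\begin{equation}\label{cubic}
\ip{\Phi_j}{|u|^2u}=(b_1|a_j|^2+b_2|a_l|^2)a_j .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau_1=\tau$, $\tau_2=\bar\tau$ and $g_{jl}=\ip{\Phi_j}{G\Phi_l}\in\mathbb C^2$.
From $\nabla m(Rk)=R\nabla m(k)$ we get $G\cR=R\,\cR G$, and therefore
$Rg_{jl}=\bar\tau_j\tau_l\,g_{jl}$. The matrix $R$ has no eigenvalue $1$, and its
$\tau$-eigenspace is spanned by $(1,\ii)$. So $g_{11}=g_{22}=0$, and
$g_{12}=\overline{g_{21}}$ is a multiple of $(1,\ii)$. Multiplying $\Phi_1$ by
$e^{\ii\theta}$ multiplies $g_{12}$ by $e^{-2\ii\theta}$, so the multiple can be
made nonnegative.

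The function $\overline{\Phi_1}\Phi_2$ is even, $|\Phi_2(y)|=|\Phi_1(-y)|$, and $W$ is
odd. This gives the second matrix, with $\vartheta=\int_\Omega W|\Phi_1|^2$.

Rotating $y$ shows that $\int_\Omega\overline{\Phi_j\Phi_l}\,\Phi_p\Phi_n$ vanishes
unless $\tau_j\tau_l=\tau_p\tau_n$, that is, unless $\{j,l\}=\{p,n\}$. This gives
\eqref{cubic} with $b_1=\int_\Omega|\Phi_1|^4=\int_\Omega|\Phi_2|^4$ and
$b_2=2\int_\Omega|\Phi_1\Phi_2|^2$.
\end{proof}

We fix this phase from now on. The conical shape of the bands
\cite[Theorem 3.1]{XZ} is not needed later, but it follows in a few lines from the
same kind of corrector. Let $E_1(k)\le E_2(k)\le\cdots$ be the eigenvalues of $\cH$ on
$k$-quasi-periodic functions, and let $E_D=E_b(K)=E_{b+1}(K)$.

\begin{proposition}
If $v_F>0$, then as $q\to0$,
\[
E_b(K+q)=E_D-v_F|q|+O(|q|^2),\qquad E_{b+1}(K+q)=E_D+v_F|q|+O(|q|^2).
\]
\end{proposition}

\begin{proof}
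The $E_j(K+q)$ are the eigenvalues of $\cH_q=m(D+q)+V$ on $L^2_K$. By
Lemma \ref{lem:taylor}, $\cH_q-E_D$ differs from $L+q\cdot G$ by an operator of norm
$O(|q|^2)$. Let $\lambda=\pm v_F|q|$. By \eqref{matrices}, there is a unit vector
$\Phi=P\Phi$ with $P(q\cdot G)\Phi=\lambda\Phi$. Then $\Psi=\Phi-L^{-1}(q\cdot G)\Phi$
has norm at least $1$, and
\[
(L+q\cdot G-\lambda)\Psi=-(q\cdot G-\lambda)L^{-1}(q\cdot G)\Phi=O(|q|^2).
\]
So $\cH_q$ has an eigenvalue within $O(|q|^2)$ of each of the numbers
$E_D\pm v_F|q|$, and these two eigenvalues are distinct for small $q\neq0$. For small
$q$ we also have $|m(k+q)-m(k)|\le C|q|\,m(k)$ on $\Gamma$, so the min--max principle
gives $E_j(K+q)\to E_j(K)$ for every $j$. The two eigenvalues must therefore have
the indices $b$ and $b+1$.
\end{proof}

\section{Nonlinear Envelope Dynamics}\label{sec:dyn}

Fix an integer $s>1$. Errors are measured in the norm
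\begin{equation}\label{scaling}
\|f\|_{H^s_\eps}=\Big(\sum_{|\gamma|\le s}\|(\eps\partial)^\gamma f\|_{L^2}^2\Big)^{1/2}
=\eps\,\|f(\eps\,\cdot)\|_{H^s}.
\end{equation}
Put $H^\infty=\bigcap_rH^r(\R^2)$; this space contains the Schwartz class. A function
$a(t,x)$ is called \emph{regular} on a time interval $I$ if $a\in C^\infty(I;H^r)$ for
every $r$.

\begin{lemma}\label{lem:alpha}
For $\alpha(0)\in H^\infty$, the system \eqref{dirac} has a unique maximal solution
$\alpha\in C([0,\Tm);H^2)$, with $0<\Tm\le\infty$. This solution is regular on $[0,\Tm)$.
\end{lemma}

\begin{proof}
The terms with $x$-derivatives have a skew-Hermitian symbol, so they generate a
unitary group on each $H^r$. For $r\ge2$, by \eqref{product}, the remaining terms are
Lipschitz on bounded subsets of $H^r$ and have norm at most
$C_r(1+\|\alpha\|_{H^2}^2)\|\alpha\|_{H^r}$. Picard iteration gives a unique solution in
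$H^r$, which continues as long as its norm stays bounded. By Gronwall's inequality,
its lifespan is the same as for $r=2$. Smoothness in $t$ follows from the equation.
\end{proof}

We write $\alpha\cdot\Phi=\alpha_1\Phi_1+\alpha_2\Phi_2$. Solutions of \eqref{fnls} are
understood in the sense of Duhamel's formula. Constants never depend on $\eps$.

\begin{theorem}[Leading order]\label{thm:leading}
Assume \emph{(D)}, and let $\alpha(0)\in H^\infty$ and $C_0>0$. There are
$\tilde T\in(0,\Tm)$ and $C>0$ with the following property. If $0<\eps\le1$ and
\[
\big\|\psi^\eps_0-\alpha(0,x)\cdot\Phi(x/\eps)\big\|_{H^s_\eps}\le C_0\eps,
\]
then \eqref{fnls} has a unique solution $\psi^\eps\in C([0,\tilde T];H^s_\eps)$ with
initial value $\psi_0^\eps$, and
\[
\sup_{0\le t\le\tilde T}\big\|\psi^\eps(t)-e^{-\ii E_Dt/\eps}\,
\alpha(t,x)\cdot\Phi(x/\eps)\big\|_{H^s_\eps}\le C\eps .
\]
\end{theorem}

The proof is given in Section \ref{sec:error}, together with that of the second order
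result. For both we fix $0<T<\Tm$ and work in the following class of functions.

\begin{definition}
A \emph{profile} $U(t,x,y)$ is a finite sum of products $a(t,x)\Psi(y)$, where $a$ is
regular on $[0,T]$ and $\Psi\in C^\infty_K$. Its \emph{trace} is
$U^\sharp(t,y)=U(t,\eps y,y)$.
\end{definition}

The class of profiles is stable under $\partial_t$ and $\partial_x$, under multiplication
by $\kappa(x)W(y)$, and under the triple product $U_1\overline{U_2}U_3$. It is also stable
under $P$, $L$ and $L^{-1}$, acting in $y$, and under the operators
\[
A_n=\sum_{|\gamma|=n}\frac1{\gamma!}\,(\partial^\gamma m)(D_y)\,D_x^\gamma,\qquad n=1,2 .
\]
Note that $A_1=G\cdot D_x$.

\begin{proposition}\label{prop:rule}
For every profile $U$, uniformly in $t\in[0,T]$ and $0<\eps\le1$,
\begin{gather}
\|U^\sharp\|_{W^{s,\infty}}+\eps\|U^\sharp\|_{H^s}\le C,\label{trace}\\
\big\|(\cH-E_D)U^\sharp-\big((L+\eps A_1+\eps^2A_2)U\big)^\sharp\big\|_{H^s}\le C\eps^2 .
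\label{rule}
\end{gather}
\end{proposition}

\begin{proof}
We may take $U=a\Psi$. Leibniz's rule and
$\|a(\eps\,\cdot)\|_{L^2}=\eps^{-1}\|a\|_{L^2}$ give \eqref{trace}. They also give, for
every integer $r\ge0$,
\begin{equation}\label{wave}
\|e^{\ii k\cdot y}f(\eps y)\|_{H^r}\le C_r|k|^r\eps^{-1}\|f\|_{H^r},\qquad k\in\Gamma .
\end{equation}
Since $\hat\Psi(k)$ decays rapidly, the series
$U^\sharp=\sum_{k\in\Gamma}\hat\Psi(k)e^{\ii k\cdot y}a(\eps y)$ converges in every $H^r$.
We may thus apply $m(D)$ term by term, using the exact identity
\[
m(D)\big(e^{\ii k\cdot y}a(\eps y)\big)=e^{\ii k\cdot y}\big(m(k+\eps D_x)a\big)(\eps y).
\]
The terms with $V-E_D$ cancel in \eqref{rule}, so the function to be estimated is
\[
\sum_{k\in\Gamma}\hat\Psi(k)\,e^{\ii k\cdot y}\big(\rho_2(k,\eps D_x)a\big)(\eps y).
\]
By \eqref{wave}, Lemma \ref{lem:taylor} and Plancherel's theorem, its $H^s$ norm is at most
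$C\eps^{-1}\eps^3\|a\|_{H^{s+3}}\sum_k|k|^s|\hat\Psi(k)|\le C\eps^2$.
\end{proof}

\subsection{Construction of the correctors}

Let $U=u_0+\eps u_1+\eps^2u_2$, where the $u_n$ are profiles independent of $\eps$.
In view of \eqref{rule}, we want to make
\[
\cE=(L+\eps A_1+\eps^2A_2)U+\eps\big(-\ii\partial_t+\kappa W+\mu|U|^2\big)U
\]
small. This is a polynomial in $\eps$ whose coefficients are profiles:
\begin{equation}\label{poly}
\cE=Lu_0+\eps(Lu_1+F_1)+\eps^2(Lu_2+F_2)+\eps^3(\cdots).
\end{equation}
With $Qv=\mu(2|u_0|^2v+u_0^2\bar v)$, the two source terms are
\[
F_1=(-\ii\partial_t+A_1+\kappa W+\mu|u_0|^2)u_0,\qquad
F_2=(-\ii\partial_t+A_1+\kappa W+Q)u_1+A_2u_0 .
\]
We choose
\begin{equation}\label{correctors}
u_0=\alpha\cdot\Phi,\qquad u_1=\beta\cdot\Phi+u_1^\perp,\qquad
u_1^\perp=-L^{-1}F_1,\qquad u_2=-L^{-1}F_2 ,
\end{equation}
with $\beta=(\beta_1,\beta_2)$ still to be determined. By \eqref{inverse}, the first three
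coefficients in \eqref{poly} are then $0$, $PF_1$ and $PF_2$.

By Lemma \ref{lem:coeff}, the left-hand sides of \eqref{dirac} are $\ii\ip{\Phi_j}{F_1}$,
$j=1,2$. Hence $PF_1=0$. In the same way, $PF_2=0$ is the linear Dirac system
\begin{equation}\label{beta}
\left\{\begin{aligned}
\partial_t\beta_1+v_F(\partial_{x_1}+\ii\partial_{x_2})\beta_2+\ii\vartheta\kappa\beta_1
+\ii\ip{\Phi_1}{Q(\beta\cdot\Phi)}&=-\ii\ip{\Phi_1}{Z},\\
\partial_t\beta_2+v_F(\partial_{x_1}-\ii\partial_{x_2})\beta_1-\ii\vartheta\kappa\beta_2
+\ii\ip{\Phi_2}{Q(\beta\cdot\Phi)}&=-\ii\ip{\Phi_2}{Z},
\end{aligned}\right.
\end{equation}
where $Z=(A_1+\kappa W+Q)u_1^\perp+A_2u_0$ depends only on $\alpha$.

This system has the same principal part as \eqref{dirac}, and its source is regular.
Its terms of order zero are real-linear, bounded on each $H^r$, and smooth in $t$.
So for any $\beta(0)\in H^\infty$, Picard iteration converges on all of $[0,T]$ in each
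$H^r$, and gives a unique solution, which is regular. With this $\beta$, the functions
\eqref{correctors} are profiles, and the first three coefficients in \eqref{poly} vanish.

The second order approximation of \cite{XZ} is
\[
\psi_\eps(t,x)=e^{-\ii E_Dt/\eps}\,(u_0+\eps u_1)(t,x,x/\eps).
\]
The corrector $u_2$ appears only in the proof.

\begin{theorem}[Second order]\label{thm:main}
Assume \emph{(D)}, and let $\alpha(0),\beta(0)\in H^\infty$, $C_0>0$ and $0<T<\Tm$. There are
$\eps_0>0$ and $C>0$ with the following property. If $0<\eps<\eps_0$ and
\[
\|\psi^\eps_0-\psi_\eps(0)\|_{H^s_\eps}\le C_0\eps^2,
\]
then \eqref{fnls} has a unique solution $\psi^\eps\in C([0,T];H^s_\eps)$ with initial value
$\psi_0^\eps$, and
\[
\sup_{0\le t\le T}\|\psi^\eps(t)-\psi_\eps(t)\|_{H^s_\eps}\le C\eps^2 .
\]
\end{theorem}

\begin{remark}
The following points match our statements with those of \cite{XZ}.

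(a) There the data are Schwartz functions, $1<\sigma\le2$ and $v_F>0$. The estimates
there also use bounds on the derivatives of $\kappa$, which we have made explicit.

(b) The operator $\boldsymbol p^\sigma$ of \cite{XZ} is $\ii G$, and their symbol
$\tilde C_{\mathbf n}$ is the quadratic Taylor term that defines $A_2$. With this
dictionary, $u_1^\perp$ and \eqref{beta} are their corrector and their system for $\beta$.
The displayed formula for $\tilde C_{\mathbf n}$ in the proof of
\cite[Proposition 4.5]{XZ} omits the Taylor factor $\frac12$. We have restored it, as the
cubic remainder bound stated there requires.

(c) Theorem 4.7 of \cite{XZ} is stated on an existence interval $[0,T_*)$ of the envelopes.
If $T_*<\Tm$, the choice $T=T_*$ gives a single $\eps_0$ and a single $C$ for that whole
interval. If $T_*$ is a blow-up time of $\alpha$, then $\eps_0$ depends on $T<T_*$, as it
does in the proof in \cite{XZ}. We do not claim that $\psi^\eps$ exists up to such a time
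for fixed $\eps$.
\end{remark}

\section{Error Estimates}\label{sec:error}

Set $w(t,y)=e^{\ii E_Dt/\eps}\psi(t,\eps y)$. Equation \eqref{fnls} becomes
\begin{equation}\label{micro}
\ii\partial_tw=\eps^{-1}(\cH-E_D)w+\mathcal N(w),\qquad
\mathcal N(w)=\kappa(\eps y)W(y)w+\mu|w|^2w .
\end{equation}
In this section $\|\cdot\|$ is the norm of $H^s(\R^2)$. By \eqref{scaling}, a bound in this
norm gains a factor $\eps$ when we return to $H^s_\eps$.

\subsection{Estimate of the residual}

Let $U$ be given by \eqref{correctors}, and put
\[
r=-\ii\partial_tU^\sharp+\eps^{-1}(\cH-E_D)U^\sharp+\mathcal N(U^\sharp).
\]
Applying \eqref{rule} to $u_0,u_1,u_2$ gives $\|r-\eps^{-1}\cE^\sharp\|\le C\eps$. The
polynomial $\cE$ is divisible by $\eps^3$, so $\|\cE^\sharp\|\le C\eps^2$ by \eqref{trace}. Hence
\begin{equation}\label{residual}
\sup_{0\le t\le T}\|r(t)\|\le C\eps .
\end{equation}

\subsection{Estimate of the error}

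\begin{proposition}\label{prop:stab}
There is a constant $C_*$, independent of $\eps\in(0,1]$, with the following property.
Given $\varphi_0\in H^s$ and $M>0$, put
\[
\delta=C_*(\|\varphi_0\|+\eps),\qquad\lambda=C_*(1+M)^2 .
\]
If $0<T'\le T$ and $\delta e^{\lambda T'}\le M$, then \eqref{micro} has a unique solution
$w\in C([0,T'];H^s)$ with $w(0)=U^\sharp(0)+\varphi_0$, and
$\|w(t)-U^\sharp(t)\|\le\delta e^{\lambda t}$ on $[0,T']$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:group}, the group $S(t)=e^{-\ii t(\cH-E_D)/\eps}$ is bounded on $H^s$
uniformly in $t$ and $\eps$. The function $w=U^\sharp+\varphi$ is a solution with the given
initial value exactly when $\varphi$ is a fixed point of
\[
\cT\varphi(t)=S(t)\varphi_0-\ii\int_0^tS(t-t')
\big(\mathcal N(U^\sharp+\varphi)-\mathcal N(U^\sharp)+r\big)(t')\,dt' .
\]
If $\|\varphi\|,\|\tilde\varphi\|\le M$, then
\begin{equation}\label{lip}
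\|\mathcal N(U^\sharp+\varphi)-\mathcal N(U^\sharp+\tilde\varphi)\|
\le C(1+M)^2\|\varphi-\tilde\varphi\| .
\end{equation}
Indeed, each term of the difference is $\varphi-\tilde\varphi$ or its conjugate, multiplied
either by $\kappa(\eps y)W(y)$ or by two factors taken from $U^\sharp,\varphi,\tilde\varphi$
and their conjugates. Multiplication by $\kappa(\eps y)W(y)$ or by $U^\sharp$ has norm at most
$C$ on $H^s$, because these functions are bounded in $W^{s,\infty}$. Multiplication by
$\varphi$ or $\tilde\varphi$ has norm at most $CM$, because $H^s$ is an algebra.

Give $C([0,T'];H^s)$ the norm $\|\varphi\|_\lambda=\sup_te^{-\lambda t}\|\varphi(t)\|$, and let
$B$ be the closed ball of radius $\delta$ about $0$. Every $\varphi\in B$ satisfies
$\|\varphi(t)\|\le\delta e^{\lambda T'}\le M$. So \eqref{residual} and \eqref{lip} give, for
$\varphi,\tilde\varphi\in B$,
\[
\|\cT0\|_\lambda\le C(\|\varphi_0\|+\eps),\qquad
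\|\cT\varphi-\cT\tilde\varphi\|_\lambda\le\frac{C(1+M)^2}{\lambda}\,
\|\varphi-\tilde\varphi\|_\lambda ,
\]
with $C$ independent of $\varphi_0$, $M$, $T'$ and $\eps$. Take $C_*=2C$. Then
$\|\cT0\|_\lambda\le\delta/2$ and $\cT$ has Lipschitz constant $\frac12$ on $B$. Thus $\cT$ maps
$B$ into itself and has a fixed point there. Uniqueness in all of $C([0,T'];H^s)$ follows from
\eqref{lip}, with a larger $M$, and Gronwall's inequality.
\end{proof}

We apply this with $\varphi_0=\psi^\eps_0(\eps\,\cdot)-U^\sharp(0)$. By \eqref{trace}, uniformly on
$[0,T]$,
\begin{equation}\label{tails}
\|U^\sharp-(u_0+\eps u_1)^\sharp\|\le C\eps,\qquad\|U^\sharp-u_0^\sharp\|\le C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis, \eqref{scaling} and \eqref{tails} give $\|\varphi_0\|\le C\eps$, so
$\delta\le C\eps$. Take $M=1$ and $T'=T$. Then $\delta e^{\lambda T}\le1$ for all small $\eps$.
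Proposition \ref{prop:stab} provides the solution on $[0,T]$, with $\|w-U^\sharp\|\le C\eps$.
By \eqref{scaling} and \eqref{tails},
\[
\|\psi^\eps(t)-\psi_\eps(t)\|_{H^s_\eps}=\eps\,\|w(t)-(u_0+\eps u_1)^\sharp(t)\|\le C\eps^2 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leading}]
Take any $0<T<\Tm$, and let $\beta(0)=0$. The hypothesis, \eqref{scaling} and \eqref{tails} now
give $\|\varphi_0\|\le C$. So $\delta\le\delta_1$ for a constant $\delta_1$ independent of $\eps$.
Take $M=2\delta_1$ and $T'=\tilde T=\min\{T,\lambda^{-1}\log2\}$. Proposition \ref{prop:stab}
provides the solution on $[0,\tilde T]$, with $\|w-U^\sharp\|\le M$. By \eqref{scaling} and
\eqref{tails}, the error to be estimated is $\eps\|w(t)-u_0^\sharp(t)\|\le C\eps$.
\end{proof}

\end{document}
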